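# Critical fluctuations in the Kolmogorov flow at finite Mach number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bena, Baras and Malek Mansour reduced the fluctuating compressible Kolmogorov flow, near its first instability, to a pair of Langevin equations. Keeping three transverse modes and assuming a small Mach number $M$, they recovered the incompressible Landau–Ginzburg distribution up to terms of order $M^2$. Here the mode truncation is removed and, for boxes of large aspect ratio $a$, so is the restriction to small $M$. Explicit Lyapunov functions show that no mode is unstable up to the Reynolds number $\sqrt2$ whenever $(1+\zeta/\eta)M^2\le2$, where $\eta$ and $\zeta$ are the viscosities. The threshold and the normalized coefficients of the Langevin equations differ from their incompressible values by $O(M^2/a^2)$, except for the cubic coefficient, which also acquires the term $(1+\zeta/\eta)M^6/(8+4M^2)$. The long-wave bifurcation is thus supercritical at every Mach number. Farther from threshold, an asymptotic expansion gives a nonlocal Landau–Ginzburg functional, which departs from the incompressible one already at order $M^2$.

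## I. Introduction

Near a hydrodynamic instability, thermal noise is amplified until nonlinear terms limit it. Fluctuating hydrodynamics [1] fixes the strength of this noise for a compressible fluid, whereas amplitude equations are usually derived for an incompressible one [2]. The difficulty was noticed by Zaitsev and Shliomis [3], and Schmitz and Cohen [4] treated it at the linear level for Bénard convection.

For the Kolmogorov flow, Bena, Baras and Malek Mansour carried out the reduction in both the linear [5] and the nonlinear regime [6]. They concluded that the compressible and incompressible fluids share the same stochastic normal form, up to $O(M^2)$. Their calculation keeps the transverse wave numbers $0,\pm1$ (five modes for the threshold) and is confined to $M\ll1$. It does not determine the size or the sign of the corrections.

Untruncated results are available for the incompressible deterministic flow. Its threshold was found by Meshalkin and Sinai [7], and the bifurcation was studied in [8,9]. Nepomnyashchy and Sivashinsky [10] derived a Cahn–Hilliard equation for long waves, and Colombo et al. [11] proved long-wave instability for general periodic profiles. For compressible fluids, Manela and Zhang [12] studied a wall-bounded Kolmogorov flow numerically, and the bifurcation of Taylor vortices has been established at small Mach number [13]. We know of no derivation of the stochastic normal form of the Kolmogorov flow at finite Mach number. This is the subject of the present article.

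Section II shows that, in a long box, no sound mode becomes unstable before the usual vortical mode, even at $M$ of order one. Section III gives the coefficients of the normal form, Eqs. (25) and (26), and the resulting fluctuations. Section IV contains concluding remarks. The statements on the spectrum and on the coefficients are proved. The passage from the noisy field equations to Langevin equations is, as in [6], an asymptotic expansion, for which no error bound is claimed.

## II. Stability of the compressible Kolmogorov flow

The model is that of [6]: an isothermal fluid with constant viscosities, in a periodic box $L_x\times L_y$, driven by a sinusoidal force per unit volume. The total momentum is zero. We measure density in units of its mean $\rho_0$, length in units of $\ell=L_y/2\pi$, and time in units of $\rho_0\ell^2/\eta$. With $\mathbf v=(u,v)$ and $\alpha=\zeta/\eta\ge0$,

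$$
\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho\mathbf v)=0,\\
&\partial_t(\rho\mathbf v)+\nabla\cdot(\rho\mathbf v\mathbf v)+c^2\nabla\rho
=\nabla^2\mathbf v+\alpha\nabla(\nabla\cdot\mathbf v)+R\cos y\,\mathbf 1_x-\nabla\cdot\mathbf S .
\end{aligned}\tag{1}
$$

The random stress is Gaussian and white in space and time, with covariance $2\Theta[\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+(\alpha-1)\delta_{ij}\delta_{kl}]$, where $\Theta=\rho_0k_BT_0/\eta^2$. A fixed short-wavelength cutoff is understood.

The laminar state is $\rho=1$, $u=U(y)=R\cos y$, $v=0$. The Reynolds number of [6] is $2\pi R$. We write

$$
a=\frac{L_x}{L_y},\qquad s=\frac{R^2}{2},\qquad \mu=1+\alpha,\qquad m=\frac1{c^2}=\frac{M^2}{2},
$$

so that $M$ is the Mach number at $R=\sqrt2$. An overbar denotes the average over $y$.

Discard the noise and consider a perturbation $(r,u,v)$ of density and velocity, proportional to $e^{\lambda t+ikx}$. Set $d=iku+v'$, $\omega=ikv-u'$, $T=\lambda+ikU$ and $P=c^2r-\mu d$, where a prime stands for $\partial_y$. Then

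$$
Tr+d=0,\qquad Tu+U'v+ikP+\omega'=0,\qquad Tv+P'-ik\omega=0. \tag{2}
$$

For $\operatorname{Re}\lambda\ge0$ we have $r=P/(c^2+\mu T)$ with a nonvanishing denominator, so normal modes are smooth. At $k=0$ all modes decay except the conserved mass and momentum, and we take $k>0$.

The reflection $y\to-y$ separates *vortical* modes ($v$ even, $r$ and $u$ odd) from *acoustic* modes (opposite parities). We shall show that for $R\le\sqrt2$ every vortical mode has $\operatorname{Re}\lambda<0$, whatever $M$ and $\alpha$. The same holds for acoustic modes if

$$
\mu\le c^2,\qquad\text{that is,}\qquad (1+\zeta/\eta)\,M^2\le2. \tag{3}
$$

### Short waves

For $k\ge1/2$ the energy $\frac12\overline{c^2|r|^2+|u|^2+|v|^2}$ suffices. Let $\kappa_n=k^2+n^2$, and let $a_n=a_{-n}$ be the norm of the $n$th Fourier coefficient of the velocity. The time derivative of the energy is at most

$$
-k^2a_0^2-2\sum_{n\ge1}\kappa_na_n^2+R\sum_{n\ge0}a_na_{n+1}.
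$$

Use $Ra_0a_1\le k^2a_0^2+R^2a_1^2$, $Ra_1a_2\le a_1^2/4+R^2a_2^2$, and $2a_na_{n+1}\le a_n^2+a_{n+1}^2$ for $n\ge2$. For $R<3/2$ the derivative is then negative unless the velocity vanishes, in which case (2) gives $r=0$. In the rest of this section $k\le1/2$.

### Vortical modes

Expand $r$, $d$, $k\omega$ and $iv$ in the functions $(-i)^ne^{iny}$, with coefficients $r_n$, $d_n$, $W_n$ and $V_n=(nd_n+W_n)/\kappa_n$. With $g=kR/2$, the continuity equation and the divergence and curl of the momentum equation become

$$
\begin{aligned}
\dot r_n&=-d_n+g(r_{n-1}-r_{n+1}),\\
\dot d_n&=\kappa_n(c^2r_n-\mu d_n)+g(d_{n-1}-d_{n+1})+2g(V_{n-1}+V_{n+1}),\\
\dot W_n&=-\kappa_nW_n+g(W_{n-1}-W_{n+1}-V_{n-1}+V_{n+1}-d_{n-1}-d_{n+1}).
\end{aligned}\tag{4}
$$

The system is real, so quadratic inequalities need only be checked for real variables. We abbreviate $\kappa=\kappa_1$ and introduce

$$
Q=\frac12\sum_{n\ge1}\Big(c^2r_n^2+\frac{d_n^2+2W_n^2}{\kappa_n}\Big).
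$$

Equations (4) give

$$
\dot Q=-\sum_{n\ge1}(\mu d_n^2+2W_n^2-C_n)+gc^2r_0r_1+\frac g\kappa\big[d_1(d_0+2V_0)+2W_1(W_0-V_0-d_0)\big], \tag{5}
$$

where

$$
C_n=\frac{g}{\kappa_n\kappa_{n+1}}\big[(2n+1)(d_nd_{n+1}-2W_nW_{n+1})-2(\kappa_n+n-1)(W_nd_{n+1}+d_nW_{n+1})\big].
$$

For a vortical mode, $r_0=d_0=0$, $W_0=k^2V_0$ and $\dot V_0=-k^2V_0-2gV_1$. Hence

$$
\frac{d}{dt}\Big(Q+\frac{V_0^2}{2}\Big)=-k^2V_0^2-\frac{2g(2-k^2)}{\kappa}V_0W_1-\sum_{n\ge1}(\mu d_n^2+2W_n^2-C_n). \tag{6}
$$

The speed of sound has dropped out of the right-hand side. After maximizing over $V_0$, the coefficient of $-W_1^2$ is

$$
2-\frac{s(2-k^2)^2}{2\kappa^2}\ \ge\ 4k^2-2\max(s-1,0).
$$

If $s\le1.03$, then $g\le0.36$, and Young's inequality gives

$$
|C_1|\le g^2W_1^2+\tfrac14d_1^2+\tfrac12d_2^2+\tfrac54W_2^2,\qquad
|C_n|\le\tfrac1{10}(d_n^2+W_n^2+d_{n+1}^2+W_{n+1}^2)\quad(n\ge2).
$$

Since $g^2=k^2s/2$, the form (6) is negative definite for

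$$
s\le1+\min(k^2,\,0.03). \tag{7}
$$

This proves the claim for vortical modes.

### Acoustic modes

Now $V_0=W_0=0$, and

$$
\dot r_0=-d_0-2gr_1,\qquad \dot d_0=k^2(c^2r_0-\mu d_0)-2gd_1+4gV_1 .
$$

Assume (3) and $s\le1$. We take $L=L_1+\frac\mu2L_2+L_3$, where

$$
\begin{aligned}
L_1&=Q+\tfrac14\big(c^2r_0^2+d_0^2/k^2\big)+(k^{-2}-1)W_1^2/\kappa,\\
L_2&={\sum_{n\ge0}}'\big(\tfrac\mu2\kappa_nr_n^2-r_nd_n\big),\\
L_3&=\frac{g\,d_0r_1}{k^2\kappa}-\frac{g\,r_0d_1}{\kappa^2}+\frac{s(r_0^2+2r_1^2)}{4\kappa^2}.
\end{aligned}\tag{8}
$$

The prime on the sum halves the term $n=0$. The part $L_2$ is the usual device for obtaining dissipation of the density [14]. The part $L_3$ removes a coupling of $d_0$ to $d_1$ that is singular as $k\to0$.

To see that $L$ is positive definite, note that $d^2/(2\kappa_n)-\mu rd/2+\mu^2\kappa_nr^2/4$ is bounded below both by $d^2/(4\kappa_n)$ and by $d^2/(6\kappa_n)+\mu^2\kappa_nr^2/16$. Use the second bound for $n=1$ and the first otherwise. What remains is a sum of squares and the two forms

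$$
\frac{d_0^2}{8k^2}+\frac{g\,d_0r_1}{k^2\kappa}+\Big(\frac{c^2}2+\frac{s}{2\kappa^2}+\frac1{16}\Big)r_1^2,
\qquad
\frac{c^2r_0^2}4-\frac{g\,r_0d_1}{\kappa^2}+\frac{d_1^2}{6\kappa}.
$$

Both have negative discriminant, because $c\ge1$, $s\le1$ and $g^2\le1/8$.

From (4) and (5),

$$
\begin{aligned}
\dot L_1={}&-\tfrac\mu2d_0^2-\sum_{n\ge1}(\mu d_n^2+2W_n^2-C_n)+\frac{g\,d_0d_1}{k^2\kappa}-J,\\
\dot L_2={}&{\sum_{n\ge0}}'(d_n^2-c^2\kappa_nr_n^2)+g\sum_{n\ge0}\big[\mu(2n+1)r_nr_{n+1}-2r_nV_{n+1}-2r_{n+1}V_n\big],\\
\dot L_3={}&-\frac{g\,d_0d_1}{k^2\kappa}+\frac{g\,d_0d_1}{\kappa^2}+\frac{\mu g}{\kappa}(r_0d_1-d_0r_1)-\frac{s\,d_0r_2}{2\kappa}\\
&+\frac{s}{\kappa^2}r_1(2W_1-gr_2)-\frac{g^2}{\kappa^2}r_0(2V_2-d_2),
\end{aligned}
$$

with $J=2(k^{-2}-1)W_1[W_1+g(W_2+d_2-V_2)/\kappa]$. Adding these and completing the squares in $d_0$ and $r_0$, we find

$$
-\dot L=\big(\tfrac12\sqrt\mu\,d_0+e_1\big)^2+\big(\tfrac12\sqrt\mu\,ck\,r_0+e_2\big)^2+H-e_1^2-e_2^2, \tag{9}
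$$

where

$$
\begin{aligned}
H={}&J+\frac{s}{\kappa^2}r_1(gr_2-2W_1)+\sum_{n\ge1}\Big[\frac\mu2(d_n^2+c^2\kappa_nr_n^2)+2W_n^2-C_n\\
&\qquad-\frac{\mu^2g}2(2n+1)r_nr_{n+1}+\mu g(r_nV_{n+1}+r_{n+1}V_n)\Big].
\end{aligned}
$$

To write $e_1$ and $e_2$, put $X_n=n\sqrt\mu\,c\,r_n$, $Y_n=\sqrt\mu\,d_n$, $Z_1=2W_1/k$, and $Z_n=2W_n$ for $n\ge2$. Let $p=\sqrt\mu/c$ and $q=p/\mu$, so that $q\le p\le1$. Then

$$
e_1=\frac{gX_1}{c\kappa}+\frac{sX_2}{4\mu c\kappa}-\frac{gY_1}{\mu\kappa^2},\qquad
e_2=-\frac{Rp^2}4X_1+\frac{gp}{2\kappa}Z_1+\frac{gRq}{2\kappa^2\kappa_2}\Big(Z_2-\frac{k^2Y_2}{\sqrt\mu}\Big).
$$

In the order written, the moduli of these coefficients are at most $(0.283,\,0.25,\,0.227)$ and $(0.354,\,0.142,\,0.038,\,0.010)$.

It remains to show that $H-e_1^2-e_2^2$ is positive definite. Its diagonal coefficients for $X_1,Y_1,Z_1,X_2,Y_2,Z_2$ are at least

$$
0.375,\quad0.448,\quad0.479,\quad0.437,\quad0.498,\quad0.498, \tag{10}
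$$

and those with $n\ge3$ are at least $1/2$. The first entry follows from $\kappa/2-g^2/\kappa^2\ge1/2$. The cross terms among these six variables are the following.

| Product | Coefficient in $H$ | Bound on its modulus in $H-e_1^2-e_2^2$ |
|---|---|---|
| $X_1Y_1$ | $0$ | 0.13 |
| $X_1Z_1$ | $-skq/\kappa^2$ | 0.22 |
| $X_1X_2$ | $-3gp^2/4+sg/(2\mu c^2\kappa^2)$ | 0.27 |
| $X_1Y_2$ | $2g/(c\kappa_2)$ | 0.18 |
| $X_1Z_2$ | $gp/(2\kappa_2)$ | 0.07 |
| $Y_1X_2$ | $g/(2c\kappa)$ | 0.26 |
| $Y_1Y_2$ | $-3g/(\mu\kappa\kappa_2)$ | 0.20 |
| $Y_1Z_2$ | $g/(\sqrt\mu\,\kappa_2)$ | 0.09 |
| $Z_1X_2$ | $gkp/(4\kappa)$ | 0.04 |
| $Z_1Y_2$ | $R/(\sqrt\mu\,\kappa\kappa_2)$ | 0.36 |
| $Z_1Z_2$ | $R(3+k^2-k^4)/(4\kappa\kappa_2)$ | 0.28 |
| $Y_2Z_2$ | $0$ | 0.01 |

Only two entries use signs. For $X_1X_2$, the second term cancels against $-e_1^2$. For $X_1Z_1$, the total is $sk[p^3/(4\kappa)-q/\kappa^2]$. Since $q\le p\le1$ and $\kappa\le5/4$, its modulus is at most $k(4-\kappa)/(4\kappa^2)\le0.22$.

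For $n\ge2$, the coefficients coupling $(X_n,Y_n,Z_n)$ to $(X_{n+1},Y_{n+1},Z_{n+1})$ are bounded entrywise by

$$
\frac g{72}\begin{pmatrix}30&12&2\\12&10&10\\3&10&5\end{pmatrix}.
$$

The row sums are below $0.22$, $0.16$ and $0.09$, and the column sums are below $0.23$.

Apply $2|X_1\xi|\le X_1^2/1.2+1.2\,\xi^2$ to the products containing $X_1$, and $2|\xi\xi'|\le\xi^2+\xi'^2$ to all others. The amounts subtracted from the six entries (10) are at most

$$
0.363,\quad0.353,\quad0.472,\quad0.422,\quad0.473,\quad0.277,
$$

and at most $0.23$ for $n\ge3$. Hence $\dot L$ is negative definite, which proves the claim for acoustic modes. The margins are uniform in $k$, so the conclusion persists for $s\le1+\epsilon$ with some fixed $\epsilon>0$.

### The threshold

We next need a form of (2) that is regular both at $k=0$ and at $m=0$. Add sources $f_0,f_x,f_y$ to the right-hand sides, and take $(P,u,v)$ as unknowns, with

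$$
r=\frac{m(P+\mu f_0)}{1+\mu mT}.
$$

Impose the three equations only up to their $y$-averages, and prescribe instead

$$
\bar v,\qquad \overline{u+Ur},\qquad \overline{P+U^2r+2Uu}. \tag{11}
$$

We call this the *constrained problem*. The last two quantities are the fluxes of mass and of $x$-momentum. For $\lambda=0$, prescribing them amounts to integrating the first two averaged equations in $x$. For $\lambda\ne0$ we use only vortical solutions, for which these two averaged equations hold by parity.

The constrained problem defines a bounded operator on the Sobolev space $H^j\times H^{j+1}\times H^j$, with data in $H^{j-1}$, for every $j\ge0$. It is analytic in $k,\lambda,R,m$. At $\lambda=0$ it is invertible in two cases.

(i) *$k=0$ and any $m\ge0$.* The equations determine successively $v'$, $u''$ and $P'$. The data (11) fix $\bar v$, $\bar u$ and $(1+ms)\bar P$.

(ii) *$m=0$ and any $k\ne0$.* The terms containing $k$ are compact or preserve this triangular structure, so the index is zero. A homogeneous solution has $d=0$ and $V_0=W_0=0$. Put $\beta_n=1-1/\kappa_n$. Multiplying the last equation of (4) by $\beta_nW_n^*$, summing and taking the real part gives $\sum_{n\neq0}(\kappa_n-1)|W_n|^2=0$, as in [8]. The solution therefore vanishes.

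Solutions are thus analytic in all parameters near these two sets. Take the source-free vortical solution with $\bar v=1$. It is a normal mode exactly when the omitted equation holds:

$$
D(\lambda)\equiv\lambda+k^2+ik\,\overline{Uv}=0. \tag{12}
$$

The symmetry $(x,y,u)\to(-x,y+\pi,-u)$ and complex conjugation make $D$ even in $k$ and real for real $\lambda$. In particular, $(D-\lambda)/k^2$ is analytic.

To expand $D(0)=k^2+2gV_1$, set $V_0=1$ in the stationary equations (4). Variables of index $n$ are $O(g^n)$, and to leading order one finds successively

$$
r_1=-2mg,\quad V_1=-g,\quad d_2=-2mg^2,\quad r_2=\big(\tfrac m2-2\mu m^2\big)g^2,\quad d_1=-gr_2,\quad W_2=O(k^4).
$$

It follows that $\kappa W_1=-g(1-k^2)+mg^3+O(k^5)$. Since $V_1=(d_1+W_1)/\kappa$,

$$
D(0)/k^2=1-s+sk^2\big[3+s(m/4+\mu m^2)\big]+O(k^4).
$$

For $k$ below some $k_0$ and $s$ near 1, the implicit function theorem gives a unique small root $\lambda_1$ of (12). It is real and simple, and has the sign of $s-s_c(k)$, where

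$$
s_c=\frac{R_c^2}{2}=1+Kk^2+O(k^4),\qquad K=3+\frac{M^2}{8}+\frac{\mu M^4}{4}. \tag{13}
$$

The Mach number enters through $d_2$ and $r_2$. This explains why the three-mode threshold of [6] does not depend on it.

No other long vortical mode can be unstable. If $s\le1.03$ and $\operatorname{Re}\lambda\ge0$, Eq. (6) forces $|d_1|+|W_1|\le\mathrm{const}\cdot k|V_0|$. Hence $V_0\neq0$ and $\lambda=-k^2-2gV_1/V_0=O(k^2)$, so $\lambda=\lambda_1$. Vortical modes with $k\ge k_0$ are covered by (7) and by the short-wave estimate.

We conclude that, *under condition (3) and for all sufficiently large $a$, the first instability occurs at $s=s_c(1/a)$, through the simple real eigenvalue $\lambda_1$ at $k=\pm1/a$.*

## III. Fluctuations at finite Mach number

### The normal form

From now on $k=1/a$. As order parameter we take the transverse momentum $w=\overline{\rho v}$, which obeys the exact conservation law

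$$
\partial_tw=-\partial_x\big(\Phi+\overline{S_{xy}}\big),\qquad \Phi=\overline{\rho uv}-\partial_x\bar v. \tag{14}
$$

Let $\phi$ be the coefficient of $e^{ikx}$ in $w$. For weak noise at fixed $a$, the critical scaling is $\phi=O(\Theta^{1/4})$ and $s-s_c=O(\Theta^{1/2})$, with damped modes of order $\Theta^{1/2}$ [6,15]. Adiabatic elimination of these modes gives, at leading order,

$$
\dot\phi=\lambda_1\phi-\gamma|\phi|^2\phi+\xi,\qquad \langle\xi(t)\xi^*(t')\rangle=B\,\delta(t-t'),\qquad\langle\xi\xi\rangle=0, \tag{15}
$$

and the conjugate equation. Here $\gamma$ is the deterministic Landau coefficient and $\xi$ is the projection of $-\nabla\cdot\mathbf S$ on the critical mode. We normalize the coefficients at threshold by

$$
\partial_s\lambda_1=k^2\Lambda,\qquad \gamma=2k^2\Gamma,\qquad B=\frac{\Theta k^3}{2\pi^2}\,\mathcal B. \tag{16}
$$

All three follow from the constrained problem. Put $N=1/\partial_\lambda D(0)=1+O(k^2)$. Then $\partial_s\lambda_1=-N\partial_sD$, so $\Lambda=1+O(k^2)$.

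For the noise, let $v^f$ be the constrained response to a body force $\mathbf f$, with zero data (11). The full response has $\bar v=(\bar f_y-ik\overline{Uv^f})/D(\lambda)$. Its residue at $\lambda=0$ is the projection on the critical mode:

$$
N\big(\bar f_y-ik\,\overline{Uv^f}\big)\equiv\overline{\mathbf z^*\cdot\mathbf f}.
$$

At $k=0$ one has $v^f=0$. The case $j=0$ of the constrained problem therefore gives $\mathbf z=\mathbf 1_y+O(k^2)$ in $H^1$. With $\nabla=(ik,\partial_y)$, the covariance of $\mathbf S$ yields

$$
B=\frac{2\Theta}{4\pi^2a}\ \overline{|\nabla\mathbf z|^2+\alpha|\nabla\cdot\mathbf z|^2},\qquad\text{so}\qquad \mathcal B=1+O(k^2). \tag{17}
$$

For $\gamma$, prescribe $w=\phi e^{ikx}+\text{c.c.}$ and solve all the stationary noiseless equations except (14), in powers of $\phi$. The other two averaged equations integrate to

$$
\overline{\rho u}=0,\qquad \overline{\rho u^2+c^2\rho}-\mu\,\partial_x\bar u=\text{const}. \tag{18}
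$$

At each order and for each harmonic, this is the constrained problem with sources built from lower orders. For the zeroth harmonic, conservation of mass replaces the last datum in (11) by $\bar P=0$. The first harmonic of $\partial_x\Phi$ is then $D(0)\phi+\hat\gamma|\phi|^2\phi+\cdots$. It equals the $y$-independent transverse force needed to hold the state stationary, and projecting that force gives $\gamma=N\hat\gamma$.

The coefficient $\hat\gamma$ is analytic and even in $k$. Its Taylor coefficients can therefore be computed exactly by expanding in $x$-derivatives, as we now do.

*At zeroth order*, $\rho=\bar\rho$, $v=w/\bar\rho$, and $wu'=u''+R\cos y$. Thus

$$
u=\operatorname{Re}(Ae^{iy}),\qquad A=\frac R{1+iw}. \tag{19}
$$

The second condition (18) says that $\bar\rho\,[c^2+s/(1+w^2)]$ is constant. Let $\{\cdot\}$ denote the average over $x$. In nonlinear terms we may put $s=1$, and so

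$$
\bar\rho=1+\theta\,\big(w^2-\{w^2\}\big)+O(w^4),\qquad \theta=\frac m{1+m}. \tag{20}
$$

A transverse flow weakens the jets and their momentum flux, and the density rises to compensate.

*At first order*, write $\rho v=w+\operatorname{Re}(he^{iy})$ and $\rho=\bar\rho+\operatorname{Re}(\hat\rho e^{iy})$. Continuity gives $h=i\,\partial_x(\bar\rho A)$. The transverse momentum equation gives

$$
\partial_x(wA)+\frac{2iwh}{\bar\rho}+i\Big(c^2-\frac{w^2}{\bar\rho^2}\Big)\hat\rho=-\mu\Big(\frac h{\bar\rho}-\frac{w\hat\rho}{\bar\rho^2}\Big)+i\alpha\,\partial_xA .
$$

Using $(1+iw)\partial_xA=-iw_xA$, we obtain

$$
\hat\rho=A\,\frac{2w_x+(i\mu-2w)\,\bar\rho_x/\bar\rho}{\mu w/\bar\rho^2-i(c^2-w^2/\bar\rho^2)}. \tag{21}
$$

This density modulation is carried by the jets. Its mass flux must be cancelled by a mean flow $\bar u=-\operatorname{Re}(\hat\rho A^*)/(2\bar\rho)$. To quadratic order in $w$,

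$$
\bar u=-2\mu m^2ww_x+\mu m\,\bar\rho_x=-2\chi\,ww_x,\qquad \chi=\frac{\mu m^3}{1+m}. \tag{22}
$$

Moreover, $\frac12\operatorname{Re}(A^*h)=s\bar\rho\,w_x/(1+w^2)^2$. To first order in derivatives, the flux is therefore

$$
\Phi=w\bar u+\frac{s\bar\rho\,w_x}{(1+w^2)^2}-\partial_x\Big(\frac w{\bar\rho}\Big). \tag{23}
$$

Through cubic order in $w$, this is

$$
\Phi=(s-1)w_x-(2-4\theta+2\chi)\,w^2w_x-2\theta\{w^2\}w_x. \tag{24}
$$

The first harmonic of $w^2w_x$ is $ik|\phi|^2\phi$, and $\{w^2\}=2|\phi|^2$. The two terms in $\theta$ cancel, leaving $\hat\gamma=2k^2(1+\chi)+O(k^4)$. Hence, *for every $M$ and every $\zeta/\eta$*,

$$
\boxed{\ \Lambda=1+O(a^{-2}),\qquad \mathcal B=1+O(a^{-2}),\qquad \Gamma=1+\frac{(1+\zeta/\eta)\,M^6}{8+4M^2}+O(a^{-2}).\ } \tag{25}
$$

In particular $\gamma>0$ for large $a$. At $M=0$, the limiting values agree, after conversion of units, with the large-$a$ limits of the coefficients in [6].

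### Comparison with the incompressible fluid

For small $M$ the construction extends to every $a>1$. By case (ii), we need only check that $\partial_sD$ and $\partial_\lambda D$ do not vanish at the incompressible threshold, which exists for $0<k<1$ [7,8]. At $m=0$, Eqs. (4) give the continued fraction of [7]:

$$
D=\lambda+k^2-\frac{2g^2(1-k^2)}{\kappa\,G_1},\qquad G_n=\lambda+\kappa_n+\frac{g^2\beta_n\beta_{n+1}}{G_{n+1}}.
$$

At $\lambda=0$, the numbers $t_n=\partial\ln G_n/\partial\ln g^2$ satisfy $t_n=(1-\kappa_n/G_n)(1-t_{n+1})$. Backward induction on truncated fractions gives $0\le t_n\le1-\kappa_n/G_n$, so $\partial_sD<0$. The same induction gives $|\partial_\lambda G_n|\le G_n/\kappa_n$. At threshold, therefore, $\partial_\lambda D=1+k^2\partial_\lambda G_1/G_1\ge1/\kappa$.

Thus $s_c,\Lambda,\mathcal B,\Gamma$ are analytic in $(k^2,m)$ near both $\{k=0,\ m\ge0\}$ and $\{0\le k<1,\ m=0\}$. At $m=0$ they are the untruncated incompressible coefficients. On a compact rectangle in this domain with a corner at the origin, any such function $F$ satisfies

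$$
F(k^2,m)-F(k^2,0)=F(0,m)-F(0,0)+O(k^2m).
$$

Denoting incompressible values by the subscript "inc", we obtain

$$
\boxed{\ s_c-s_{c,\rm inc},\quad \Lambda-\Lambda_{\rm inc},\quad \mathcal B-\mathcal B_{\rm inc},\quad \Gamma-\Gamma_{\rm inc}-\chi\ =\ O(M^2/a^2).\ } \tag{26}
$$

At fixed $\alpha$, this holds uniformly for $a\ge a_1$ and $M\le M_1$. One may choose any $a_1>1$ if $M_1$ is small enough, or any $M_1$ if $a_1$ is large enough. The error $O(M^2)$ of [6] is thereby replaced by $O(M^6+M^2/a^2)$, and (25) shows that the exponent 6 is sharp.

### Stationary fluctuations

For $\gamma>0$, the stationary distribution of (15) is proportional to $\exp[(2\lambda_1|\phi|^2-\gamma|\phi|^4)/B]$. In a long box, Eqs. (16) and (25) turn it into

$$
P_{st}(\phi)\propto\exp\Big[\frac{4\pi^2a}{\Theta}\Big((s-s_c)|\phi|^2-(1+\chi)|\phi|^4\Big)\Big]. \tag{27}
$$

At threshold,

$$
\langle|\phi|^2\rangle=\Big[\frac{\Theta}{4\pi^3a(1+\chi)}\Big]^{1/2},\qquad \langle|\phi|^4\rangle=\frac{\Theta}{8\pi^2a(1+\chi)}. \tag{28}
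$$

For $\zeta=0$ one has $\chi=1/576$ at $M=1/2$ and $\chi=1/12$ at $M=1$. Even a sonic flow thus lowers the critical variance by only about 4%.

The critical mode also appears in the density. By (20), the harmonic $2k$ of $\bar\rho$ contains the slow component $\theta\phi^2$. The equilibrium variance of that harmonic is $\Theta m/(4\pi^2a)$. At threshold, the variance of the slow component relative to this value is

$$
\frac{\theta^2\langle|\phi|^4\rangle}{\Theta m/(4\pi^2a)}=\frac{m}{2(1+m)(1+m+\mu m^3)}. \tag{29}
$$

The density spectrum therefore acquires a narrow central peak, whose relative weight depends only on $M$ and $\zeta/\eta$.

### Beyond a single critical mode

In a long box, Eq. (15) requires $|s-s_c|\ll a^{-2}$ and $\Theta\ll a^{-3}$. Otherwise higher harmonics of $w$ become active. We therefore consider the wider scaling

$$
w=O(k),\qquad \partial_x=O(k),\qquad \partial_t=O(k^4),\qquad s-1=O(k^2),\qquad \Theta=O(k^3).
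$$

This last reduction is formal. Long sound waves oscillate at rate $k$ and decay at rate $k^2$, both much faster than $w$ evolves. They are averaged out, and (18) holds for the slow fields. At fixed cutoff, power counting gives corrections of order $\Theta$ to the coefficients from the eliminated modes, small compared with $s-1$. By (17), the noise is the bare stress $\overline{S_{xy}}$.

By symmetry, $\Phi$ is odd in $w$ and contains an odd number of derivatives. At order $k^4$ it consists of (24) and of the term $Kw_{xxx}$ fixed by (13). Equation (14) becomes

$$
\partial_tw=\partial_x^2\frac{\delta\mathcal F}{\delta w}-\partial_x\overline{S_{xy}},\qquad
\big\langle\overline{S_{xy}}(x,t)\,\overline{S_{xy}}(x',t')\big\rangle=\frac\Theta\pi\,\delta(x-x')\,\delta(t-t'), \tag{30}
$$

with

$$
\mathcal F=\int_0^{2\pi a}\Big[\frac K2w_x^2-\frac{s-1}2w^2+\frac b4w^4\Big]dx+\frac{\theta}{4\pi a}\Big(\int_0^{2\pi a}w^2\,dx\Big)^2,\qquad
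b=\frac{2(1-m+\mu m^3)}{3(1+m)}. \tag{31}
$$

On fields of zero mean, the stationary distribution is proportional to $\exp(-2\pi\mathcal F/\Theta)$. It is normalizable at every Mach number, since $1-m+\mu m^3\ge1-2/(3\sqrt3)>0$. Restricting it to one harmonic reproduces (27). For $M=\Theta=0$, Eq. (30) is the equation of [10]. The nonlocal term comes from the fixed total mass, and is analogous to the one found by Larkin and Pikin for phase transitions in compressible solids [16].

Compressibility adds to the quartic part of $\mathcal F/(2\pi a)$ the amount

$$
\theta\Big(\tfrac12\{w^2\}^2-\tfrac13\{w^4\}\Big)+\tfrac16\chi\{w^4\}.
$$

The term in $\theta$ vanishes for a sinusoid, for which $\{w^4\}=\frac32\{w^2\}^2$. This is the cancellation behind (25), and it fails once the profile flattens. For $a^{-2}\ll s-1\ll1$, the minima of $\mathcal F$ consist of two plateaus with

$$
w^2=\frac{s-1}{b+2\theta}=\frac{3(s-1)}{2(1+\theta+\chi)}. \tag{32}
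$$

At $M=1/2$ and $\zeta=0$ this is about 10% below the incompressible value, although the cubic coefficient in (15) has changed by less than 0.2%.

## IV. Concluding remarks

The equivalence between compressible and incompressible fluctuations found in [6] does not depend on the three-mode approximation, and in long boxes it is more accurate than that calculation indicated. The normal-form coefficients change by $O(M^2/a^2)$, apart from one explicit positive term of order $M^6$. This accuracy is special to the immediate neighborhood of the threshold. Once several harmonics are active, the functional (31) applies and compressibility matters at order $M^2$.

Condition (3) contains every flow with $M\le1$ and $\zeta\le\eta$. In terms of the parameter $\varepsilon=1/(2\pi c)$ of [6], it reads $4\pi^2(1+\alpha)\varepsilon^2\le1$. For a gas, the mean free path at $M\approx1$ is no longer small compared with $\ell$, so results at such Mach numbers are statements about the model (1).

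Two questions remain open. First, when (3) fails, or when $a$ is not large, Eqs. (25) and (26) still describe the vortical bifurcation in their stated ranges, but we have not excluded an earlier instability of another mode. Second, the Langevin equations (15) and (30) have not been justified by error estimates.
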